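\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\df}{\textbf}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\dia}{{\hfill $\Diamond$}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\title{Perfect shuffling by almost linearly many lazy swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random permutation; shuffling; lazy transposition; perfect mixing}

\begin{document}
\maketitle

\begin{abstract}
We prove that a uniformly random permutation of $n$ objects is the composition of $n^{1+o(1)}$ independent lazy transpositions. The exponent is optimal; the best previous bound was quadratic. Exact uniformity is obtained by making the transpositions compute and cancel the error of an approximate shuffle. It remains open whether $O(n\log n)$ transpositions suffice.
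\end{abstract}

\section{Introduction}

The \df{lazy transposition} $(a,b,p)$ exchanges the cards in positions $a$ and $b$ of a deck with probability $p$, and otherwise does nothing. A fixed sequence of independent lazy transpositions is a \df{transposition shuffle} if it leaves the deck in exactly uniform order. Write $L_n$ for the least length of a transposition shuffle of $n$ cards. Fitzsimons \cite{fitz} and Angel and Holroyd \cite{ah} asked how large $L_n$ is. The known bounds are
$$\log_2 n!\le L_n\le \tfrac23\tbinom n2+O(n\log n).$$
The first comes from counting outcomes. The second is due to Groenland, Johnston, Radcliffe and Scott \cite{gjrs}, who conjectured that $L_n=o(n^2)$. We show that the counting bound has the right exponent.

\begin{thm}\label{main}
For every $\epsilon>0$ we have $L_n=O(n^{1+\epsilon})$. Thus $L_n=n^{1+o(1)}$.
\end{thm}

The same bound follows when every transposition must involve position $1$, since this restriction at most triples the length \cite{gjrs}. Our constants depend very badly on $\epsilon$, and the following remains open.

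\begin{question}
Is $L_n=O(n\log n)$? Is $L_n\le n(\log n)^{O(1)}$?
\end{question}

\subsection*{Outline}
By induction, it is enough to spread $T$ indistinguishable particles exactly uniformly over $n$ sites, where $T$ is a small constant fraction of $n$. We may use perfect shuffles of much smaller sets. Repeating such shuffles makes the error tiny, and the problem is to remove it altogether.

Suppose that the law of a configuration is uniform plus a small signed measure. Further swaps fix the uniform part, but they can act on the signed part in intricate ways. We show that they can run a computer program on it, at the price of shrinking it by a factor exponential in the running time. The program calculates the error that the later stages of the shuffle will make, and outputs its negative. This works because the later stages can be simulated by counting the particles in large blocks, and the simulation is so fast that the error shrinks more than the signal does. Each such correction multiplies by a small power of $n$ the number of particles that we can spread exactly, so boundedly many corrections suffice.

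\subsection*{Background}
Angel and Holroyd \cite{ah} proved that $\binom n2$ is the exact minimum for adjacent transpositions. Janzer, Johnson and Leader \cite{jjl} showed that $O(n\log^2n)$ lazy transpositions can make the image of every pair of cards uniform. Length $O(n\log n)$ is attainable if approximate uniformity is enough \cite{czumaj,mironov}, or if arbitrary lazy involutions are allowed \cite{abgv}.

Several of our ingredients have earlier sources. Lemma~\ref{blocks} is a form of the divide and conquer step of \cite{ah}, and the grid in Section~\ref{pert} is adapted from the reduced word shuffles of that paper. A final shuffle of the columns of an array, which makes the order of the rows irrelevant, appears in \cite{gjrs}. Two ideas come from quantum computation: storing data in antisymmetric pairs that are manipulated by partial swaps \cite{exchange}, and computing with a small deviation from the uniform state \cite{nmr}.

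\section{Particles}

Fix $\epsilon\in(0,1)$. We will choose a small $\gamma>0$, then a large power of two $k$, and then take $n$ large. Let $\kappa$, $R$ and $T_*$ be the largest powers of two not exceeding $n^\gamma$, $\kappa^{\epsilon/2}$ and $nk^{-\epsilon/2}$ respectively, and put
$$Q=\kappa^3,\qquad D=R\lceil\log_2n\rceil^2.$$
The letters $C,C_0,C_1,\ldots$ denote absolute constants, and $C$ may change from line to line. The symbols $O(\cdot)$, $o(\cdot)$ and the word \emph{bounded} allow dependence on $\epsilon,\gamma,k$. We write $(m)_r=m(m-1)\cdots(m-r+1)$.

Let $\Omega$ be a set of $N\le n$ sites. Identify a configuration of particles $I\subseteq\Omega$ with the monomial $x^I=\prod_{i\in I}x_i$, and declare these monomials orthonormal. Those with $|I|=s$ span the space $\PP_s$ of signed measures on $s$-particle configurations. Let $u_s^A$ be the uniform law on $s$-subsets of $A$. Let $f|_A$ be obtained from $f$ by setting all variables outside $A$ to zero.

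A \df{network} is a sequence of independent lazy transpositions. It acts linearly on polynomials, with $(a,b,p)$ acting as $1-p+p\,(a\;b)$. In a product the rightmost factor acts first. We write $\Sigma_A$ for a shortest transposition shuffle of $A$. A \df{layer} is a family of such shuffles on disjoint sets.

Put $Ex^I=\sum_{i\in I}x^{I\setminus\{i\}}$ and $Fx^I=\sum_{i\notin I}x^{I\cup\{i\}}$. Both operators commute with all networks. On $\PP_s$, the operator $\partial=E/s$ deletes a random particle, so $\partial u_s^A=u_{s-1}^A$. Let $\HH_j$ be the kernel of $E$ in $\PP_j$.

We use the following standard facts; see \cite[Chapter 6]{cst} and \cite{fm}. For $s\le N/2$,
$$\PP_s=\bigoplus_{j\le s}F^{s-j}\HH_j$$
is an orthogonal sum of inequivalent irreducible representations of $S_\Omega$. Vectors in the $j$th summand have \df{type} $j$, and $\Pi_j$ denotes the projection onto it. The space $\HH_j$ has dimension $\binom Nj-\binom N{j-1}$, and contains every product of $j$ differences $x_a-x_b$ on disjoint pairs. If $\Omega=A\sqcup B$, then the vectors of type $j$ in $\PP_s$ that are symmetric in $A$ and in $B$ form a line when $j\le\min(|A|,|B|)$, and otherwise vanish. Finally,
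$$EF^rh=r(N-2j-r+1)F^{r-1}h\qquad(h\in\HH_j).$$
In particular, $E^{s-j}f=0$ if and only if all components of $f\in\PP_s$ have type greater than $j$.

We record four consequences. Writing $H$ for the projection of $\PP_j$ onto $\HH_j$, we have
\begin{align}
\Pi_jf&=\frac{F^{s-j}HE^{s-j}f}{(s-j)!\,(N-2j)_{s-j}}&&(f\in\PP_s),\label{proj}\\
Hx^I&=\frac{N-2j+1}{N-j+1}\;\mathbb E\prod_{i\in I}\bigl(x_i-x_{\iota(i)}\bigr)&&(|I|=j),\label{harm}
\end{align}
where $\iota$ is a uniformly random injection from $I$ to its complement. For \eqref{harm}, note that the expectation defines an equivariant map into $\HH_j$, and compare traces.

Next let $f\in\PP_s$ and $V\subseteq\Omega$. By Taylor's formula, the signed law of the set of occupied sites of $V$ has generating polynomial
\begin{equation}\label{marg}
\sum_{i\le s}\binom si\,(\partial^{s-i}f)|_V\bigl((x_v-1)_{v\in V}\bigr).
\end{equation}
This determines $f$ if $f$ is symmetric in $\Omega\setminus V$.

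Lastly, if $j\le s\le\min(|B|,|\Omega\setminus B|)$ then
\begin{equation}\label{lower}
\|\Pi_ju_s^B\|\ge n^{-2s}.
\end{equation}
Indeed, consider $F^{s-j}\prod_{i\le j}(x_{b_i}-x_{a_i})/(s-j)!$ with $b_i\in B$ and $a_i\notin B$. This vector has type $j$ and norm at most $n^s$, and its inner product with $u_s^B$ is at least $n^{-s}$.

Our one substantial input is a theorem of Borcea, Br\"and\'en and Liggett \cite{bbl}, by which lazy transpositions preserve the strong Rayleigh property. It implies (see \cite[Proposition 2.1]{liggett}) that \emph{when a network is applied to a deterministic configuration, the number of particles in any fixed set is distributed as a sum of independent Bernoulli variables}.

\begin{lemma}\label{blocks}
Let $A,B$ be disjoint, with $|B|\le|A|$, and let $X$ be a network on $A\cup B$. There is a network $X_0$ consisting of $|B|$ lazy transpositions such that
$$\Sigma_A\Sigma_BX\Sigma_A\Sigma_B=\Sigma_A\Sigma_BX_0\Sigma_A\Sigma_B.$$
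\end{lemma}

\begin{proof}
The left side depends only on the law of the number of cards that $X$ moves from $B$ to $A$. This is a sum of $|B|$ independent Bernoulli variables. Use their parameters on $|B|$ disjoint pairs joining $B$ to $A$.
\end{proof}

The next gadget is the source of all logical operations below.

\begin{lemma}\label{four}
Let $d=x_1-x_2$ and $d'=x_3-x_4$. For each $\lambda\in[0,1]$, there is a network of length six on $\{1,2,3,4\}$ that multiplies $d$ and $d'$ by $\lambda$, and multiplies $dd'$ by some $y\ge\frac14$.
\end{lemma}

\begin{proof}
Let $J_1(\alpha)$ consist of lazy transpositions on the pairs $\{1,3\}$ and $\{2,4\}$, each with probability $(1-\sqrt\alpha)/2$. Define $J_2(\alpha)$ likewise on $\{1,4\}$ and $\{2,3\}$. Then $J_1(\alpha)$ fixes $d+d'$ and multiplies $d-d'$ by $\sqrt\alpha$, while $J_2(\alpha)$ does the reverse. So if $u,v\in[0,1]$ and $uv=\lambda^2$, the network $J_1(v)J_2(\lambda^2)J_1(u)$ multiplies $d$ and $d'$ by $\lambda$.

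Consider the vectors $y_1(x_1-x_3)(x_2-x_4)+y_2(x_1-x_4)(x_3-x_2)$, of which $dd'$ is the case $y_1=y_2=1$. The network $J_1(\alpha)$ replaces $y_1$ with $\alpha y_1+(1-\alpha)y_2/2$, and $J_2(\alpha)$ acts in the same way with the indices exchanged. Starting from $dd'$, we end with
$$y_2=y:=\lambda^2+\frac{(1-\lambda^2)(1+u)}4,\qquad y_1=\frac{v(1+u)+(1-v)y}2.$$
These are equal when $v+\lambda^2-(1+v)y=0$. If $\lambda=0$, take $u=0$ and $v=\frac13$. Otherwise, this expression equals $-(1-\lambda^2)^2/2$ at $v=\lambda^2$ and $(1-\lambda^2)^2/2$ at $v=1$, so it has a zero in between.
\end{proof}

\section{Programs}

We now describe a model of computation, which will be implemented by lazy transpositions in Section~\ref{pert}.

A \df{word} is an integer in $[0,Q)$. The machine has a control unit and $Q-1$ registers, each holding $C_0$ words. A \df{program} is a list of lines, and a line is a set of \df{rules}. A rule applies when the control unit and one specified register have specified contents. It overwrites both contents, passes to a specified later line, and carries a real weight in $[-1,1]$. Several rules may apply at once, or none. A \df{run} is a sequence of applications of rules leading from the first line to the last. The \df{amplitude} of a run with $m$ steps is $\theta^m$ times the product of its weights, where $\theta=Q^{-C_1}$. The constant $C_0$ is taken large enough for the proof of Lemma~\ref{damp}. After that, $C_1$ is fixed in the proof of Proposition~\ref{source}.

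We impose two restrictions on all programs.
\begin{enumerate}
\item[(i)] For each $i$, at most $Q$ lines beyond the $i$th are targets of rules in the first $i$ lines.
\item[(ii)] A computation on at most $s$ particles, where $s\ge2$, uses only the first $\min(s,Q)-1$ registers.
\end{enumerate}
Loops and subroutines are written out in full. In our programs they are nested to bounded depth, and each jump goes a bounded distance or to the end of an enclosing block. So (i) will always hold. By (i), and by merging rules that differ only in weight, we may assume that each line has at most $Q^C$ rules.

Suppose that the sites are partitioned into a bounded number of \df{atoms}. A \df{count vector} lists the number of particles in each atom, and stands for the uniform law on configurations with those counts. Count vectors form a basis for the polynomials that are symmetric within each atom. A program \df{computes} a linear map $\MM$ \df{with norm} $\lambda$ if the total amplitude of the runs taking count vector $\mathbf q$ to count vector $\mathbf q'$ is $\MM_{\mathbf q'\mathbf q}/\lambda$. We speak similarly of computing a sequence of vectors $f_s\in\PP_s$ from the input $s$. Norms multiply under composition. A norm may be increased at will by scaling the weights in the first line. Maps can be added by branching, at the cost of one step.

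Call a map \df{elementary} if its matrix entries on $s$ particles are sums, over boundedly many integer variables of size $O(s)$, of a product of boundedly many factors $\phi(m)$. Here each $m$ is a fixed integer linear form in the variables and the counts, and each $\phi$ is a real function with $|\phi(m)|\le n^{O(|m|+1)}$.

Since $(N-i)_j=(N)_{i+j}/(N)_i$, hypergeometric probabilities are products of such factors. Hence, on any union $A$ of atoms, the following are elementary: the shuffle $\Sigma_A$, restriction to $A$, the powers $E^r$ and $F^r$ (with $r$ as a variable), and the recovery of $f$ from \eqref{marg}. So is $H$. To see this from \eqref{harm}, take as variables the number of pairs $(i,\iota(i))$ joining each ordered pair of atoms, and the number of these that contribute their second variable to the monomial.

\begin{lemma}\label{elem}
On at most $M\le T_*$ particles, an elementary map can be computed with norm $n^{O(M)}$ by a program with $O(M)$ lines.
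\end{lemma}

\begin{proof}
Choose the summation variables by branching over their digits. For each factor $\phi(m)$, scan through the $O(M)$ possible values of $m$. On meeting the actual value, apply the weight $\phi(m)/n^{O(M)}$, with a fixed denominator. Add idle steps so that all runs have the same length $O(M)$. The resulting power of $\theta$ is $n^{-O(M)}$.

Only boundedly many integers of size $O(s)$ are stored. If $s$ is below a suitable constant, they fit together into one word. Otherwise they fit into separate registers. So (ii) holds, with room to spare.
\end{proof}

Here is the approximate shuffle whose error we will compute.

\begin{construction}[Damping]\label{damping}
Let $U$ have $N\ge n/2$ sites, with $\kappa^2\mid N$. Partition $U$ into $\kappa$ \emph{horizontal} classes of size $m=N/\kappa$, and also into $\kappa$ \emph{vertical} classes, so that any horizontal class meets any vertical class in $b=N/\kappa^2$ sites. Let $\Sigma_h$ and $\Sigma_v$ be the layers that shuffle these classes. Group the horizontal classes into $k$ equal parts, and let $\Sigma_0$ shuffle the parts. Define
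$$Y=\Sigma_0(\Sigma_h\Sigma_v)^D\Sigma_0.$$
The $k$ parts will be unions of atoms. The individual classes will not. \dia
\end{construction}

\begin{lemma}\label{damp}
Let $t\ge0$. On at most $M\le T_*$ particles, the map $Y\sum_{a>t}\Pi_a$ can be computed with norm $2^{-tD}n^{O(M)}$ by a program with $O(MD\kappa^2)$ lines. Consequently $Y$ can be computed with norm $n^{O(M)}$ and $O(MD\kappa^2)$ lines.
\end{lemma}

\begin{proof}
By \eqref{proj} and Lemma~\ref{elem}, it suffices to compute with norm $n^{O(M)}$ a map that agrees with $2^{aD}Y$ on $\HH_a$, for $1\le a\le M$. The main task is to do this for one round $2^a\Sigma_h\Sigma_v$, with norm $1$. We first write a round as a sum of small terms, and then implement the sum.

\emph{The expansion.}
If $f\in\PP_a$ is symmetric within the horizontal classes, set all variables in class $r$ equal to $z_r$. This represents $f$ by a polynomial in $z_1,\ldots,z_\kappa$, in which $z^{\mathbf q}$ stands for the uniform law with class counts $\mathbf q$. We treat vertical classes in the same way. If $f\in\HH_a$, the polynomial is unchanged when a constant is added to all its variables.

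Passing from either partition to the other sends $z^{\mathbf q}$ to
\begin{equation}\label{half}
\prod_r\binom m{q_r}^{-1}[y^{q_r}]\prod_c(1+yz_c)^b,
\end{equation}
where $[y^q]$ extracts a coefficient. For the first half of the round we simply expand \eqref{half}. Its terms are indexed by arrays $(\mu_{rc})$ with row sums $q_r$. A term has weight $w_1=\prod_r\binom m{q_r}^{-1}\prod_{r,c}\binom b{\mu_{rc}}$, and its monomial is $z^{\mathbf q'}$, where the $q'_c$ are the column sums. Using $\binom mq\ge m^q/(e^qq!)$,
$$w_1\le \frac{e^a}{\kappa^a}\,\frac{\prod_rq_r!}{\prod_{r,c}\mu_{rc}!}\le\frac{e^a}{\kappa^a}\,\frac{a!}{\prod_cq'_c!}\le e^{2a}\prod_c\Bigl(\frac a{\kappa q'_c}\Bigr)^{q'_c}.$$
Since also $w_1\le1$, the square root of the last expression bounds $w_1$ too.

For the second half, recall that the total output is translation invariant. We may therefore evaluate it at $z_r-\bar z$, where $\bar z$ is the mean of the $z_r$. These arguments sum to zero, so we may replace $(1+yz)^b$ in \eqref{half} with
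$$\bigl((1+yz)e^{-yz}\bigr)^b=:\sum_\nu g(\nu)(yz)^\nu .$$
The terms are now indexed by arrays $(\nu_{cr})$ with $\sum_r\nu_{cr}=q'_c$, and have weights $w_2=\prod_c\binom m{q'_c}^{-1}\prod_{c,r}g(\nu_{cr})$. For complex $y$ we have $|(1+y)e^{-y}|\le e^{|y|^2/2}$. Cauchy's estimate on the circle $|y|^2=q'_c/m$, applied to each $g(\nu_{cr})$, therefore gives
$$|w_2|\le\prod_c(eq'_c/m)^{q'_c/2}.$$
Finally, expand each resulting product $\prod_r(z_r-\bar z)^{v_r}$ by the binomial theorem, and the resulting power of $\bar z$ by the multinomial theorem. Each term has a coefficient $w_3$ with $|w_3|\le2^a$. Monomials with an exponent above $m$ cancel in the total, so we discard them. Every term of the full expansion satisfies
\begin{equation}\label{gain}
|w_1w_2w_3|\le(100a/N)^{a/2}.
\end{equation}

\emph{The program.}
Store all vectors and arrays as lists of their non-zero entries. Each list has length at most $\min(a,\kappa^2)$. Choose the entries by branching, in increasing order of index. To form column sums, first guess the increasing list of non-empty columns, give each entry a pointer into that list, and check the guess at the end. Thus each term corresponds to exactly one run, which uses $C\min(a,\kappa^2)$ operations on integers.

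The weight of the term is a product of at most $C\min(a,\kappa^2)$ factors, each a function of one stored integer. Each non-zero factor has absolute value between $n^{-O(q)}$ and $n^{O(q)}$, where $q$ is its argument. (For $g$, note that $\nu!\,g(\nu)$ is an integer.) Write each factor as a number of absolute value in $[\frac12,1]$ times a power of two. Apply the former as a weight, and add the exponent to a running total, which has size $O(a\log n)$.

Pad the runs so that their length depends only on $a$; call it $\ell(a)$. At the end of the round we wish to apply the accumulated power of two, multiplied by $2^a\theta^{-\ell(a)}$. This is an allowed weight provided that
\begin{equation}\label{need}
2^a\,\theta^{-\ell(a)}\,2^{C\min(a,\kappa^2)}\,(100a/N)^{a/2}\le1 .
\end{equation}

If $a\le Q$, every stored integer occupies at most two words, and any function of it can be evaluated in $C$ steps. So the round uses $Ca$ words and $\ell(a)\le Ca$ steps. The left side of \eqref{need} is then at most $(Q^C/n)^{a/2}$, which is at most $1$ for small $\gamma$.

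If $a>Q$, the round uses $O(\kappa^2)\le Q$ words. A function of a stored integer can be evaluated in $O(a/Q)$ steps, by scanning $Q^2$ values at a time. So $\ell(a)=O(a/\kappa)$, and the two middle factors in \eqref{need} are $2^{o(a)}$. The last factor is at most $4^{-a}$, because $a\le T_*\le N/1600$ for large $k$. So \eqref{need} holds again.

In both cases (ii) holds if $C_0$ is large, and a round occupies $O(M\kappa^2)$ lines. It remains to pass from atom counts to horizontal class counts at the start, and back at the end. These passages have multivariate hypergeometric weights. The same list operations perform them in $O(M)$ steps, with norm $n^{O(M)}$.

For the last assertion, take $t=0$ and add $Y\Pi_0=\Sigma_U$.
\end{proof}

\section{Perturbations}\label{pert}

We now show that a network can add any sufficiently small computable perturbation to the uniform law.

\begin{prop}\label{source}
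Let $2\le T\le T_*$. Let $B$ and $V=V_1\sqcup\cdots\sqcup V_k$ be disjoint sets, each of size at least $T_*$, contained in a set $W$ of size $2|B|+7|V|\le n$. Let $\pi_0=\pi_1=0$, and for $2\le s\le T$ let $\pi_s\in\PP_s(V)$ be symmetric within each $V_p$. Suppose that $(\pi_s)$ is computed with norm $2^{-T(\log_2n)^2/2}$ by a program with at most $TQ^3$ lines. Then there is a network $G$ on $W$ such that
$$(Gu_s^B)|_V=u_s^W|_V+\pi_s\qquad(0\le s\le T).$$
It annihilates all vectors of type greater than $T$, and its output is symmetric in $W\setminus V$ and in each $V_p$. It consists of six layers and at most $nQ^C$ other lazy transpositions.
\end{prop}

\begin{proof}
We follow the input $u_T^B$. The inputs with fewer particles are obtained by applying $\partial$.

\emph{Step 1: a marked perturbation.}
Choose $B_0=\{b_1,\ldots,b_T\}\subseteq B$, and write $A=W\setminus B_0=\{a_1,a_2,\ldots\}$, with $a_1\notin V$. Begin with $\Sigma_A$, which annihilates all types above $T$. Put $f=\Sigma_Au_T^B$. By symmetry and \eqref{lower}, for $j\le T$,
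\begin{equation}\label{big}
\|\Pi_jf\|\ge\langle\Pi_jf,x^{B_0}\rangle=\langle\Pi_ju_T^B,x^{B_0}\rangle=\|\Pi_ju_T^B\|^2\ge n^{-4T}.
\end{equation}

Consider the \emph{grid} of lazy transpositions $g_{ij}=(a_i,b_j,1/(i+j))$, applied in decreasing order of $i+j$. We claim that $g_{ij}g_{i+1,j}$ preserves symmetry in $a_i,a_{i+1}$. Indeed, it sends a particle at $b_j$ to these two sites with the same probability $1/(i+j+1)$. This settles the case of one particle on the three sites, and the case of two particles follows by considering the hole. The same holds with rows and columns exchanged.

Transpositions on disjoint pairs commute, so the grid may be performed row by row or column by column. Hence every rectangular subgrid preserves the class of polynomials that are symmetric in its $a$'s and in its $b$'s. The output of the full grid on $f$ is therefore symmetric in $A$ and in $B_0$. It is also symmetric in $a_1,b_1$, since $g_{11}$ is fair and comes last. So it equals $u_T^W$.

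Let $\Gamma$ be the grid without $g_{11}$, and put $d_0=x_{b_1}-x_{a_1}$. Since $g_{11}\Gamma f=u_T^W$, we have
$$\Gamma f=u_T^W+d_0y$$
for some polynomial $y$ on $A'\cup B'$, where $A'=A\setminus\{a_1\}$ and $B'=B_0\setminus\{b_1\}$. We can perform $\Gamma$ as three subgrids: the one on $A'\times B'$, the rest of the first row, and the rest of the first column. Thus $y$ is symmetric in $A'$ and in $B'$. By Lemma~\ref{blocks}, we may replace the first subgrid with $T-1$ lazy transpositions and one layer. We do so, and append the result to $G$.

The $g_{ij}$ with $i+j=m$ act on disjoint pairs. On $\PP_T$, their product is self-adjoint with eigenvalues at least $(1-2/m)^T$. Multiplying over $3\le m\le|W|$ shows that $\|\Gamma h\|\ge n^{-2T}\|h\|$ for $h\in\PP_T$. Multiplication by $d_0$ raises type by one. So by \eqref{big}, the component of $y$ of each type $0,\ldots,T-1$ has norm at least $n^{-O(T)}$.

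Every later transposition fixes $u_T^W$. From now on we follow only the perturbation $d_0y$.

\emph{Step 2: signed swaps.}
Let $a,b\in A'\cup B'$ and $|\alpha|+|\beta|\le1$. We claim that a network of length at most eight acts as
\begin{equation}\label{signed}
d_0h\longmapsto\tfrac14\,d_0\bigl(\alpha+\beta\,(a\;b)\bigr)h
\end{equation}
for every multilinear polynomial $h$ on $A'\cup B'$. Apply Lemma~\ref{four} to $d_0$ and $x_b-x_a$, with $\lambda=|\alpha+\beta|/4$. This multiplies $d_0$ by $\lambda$, and since it commutes with $F$, it does the same to $d_0(x_a+x_b)$ and $d_0x_ax_b$. It multiplies $d_0(x_b-x_a)$ by at least $\frac14$. A lazy transposition of $a_1,b_1$ adjusts the overall sign, and one of $a,b$ scales the last factor by any number in $[-1,1]$. This proves the claim.

We use \eqref{signed} to turn $y$ into $x^{B'}$. In each type, the vectors symmetric in $A'$ and $B'$ form a line. So some operator $\MM=\sum_j\beta_j\Pi_j$ on $\PP_{T-1}(A'\cup B')$, with $|\beta_j|\le n^{O(T)}$, maps $y$ to $x^{B'}$. Let $\sigma_r=(a_2\;b_2)\cdots(a_{r+1}\;b_{r+1})$. By symmetry we can write
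$$\MM x^{B'}=\Sigma_{A'}\Sigma_{B'}\sum_{r<T}c_r\sigma_r\,x^{B'},\qquad\sum_r|c_r|\le n^{O(T)}.$$
The operators on the two sides preserve each of the lines, and by \eqref{lower} the vector $x^{B'}$ has a non-zero component in each. So they also agree on $y$.

Factor $\sum_rc_r\zeta^r$ into real polynomials of degree one or two, each with coefficients of total absolute value $1$. By the standard inequalities for Mahler measure, the constant in front has absolute value at most $2^T\sum|c_r|$. Assign to each factor its own one or two pairs $(a_i,b_i)$. Between shuffles of $A'$ and $B'$, only the total number of exchanged pairs matters. So it suffices to implement each factor separately, up to a scalar bounded away from zero.

A linear factor is given by \eqref{signed}. For a quadratic factor, on pairs $(a,b)$ and $(a',b')$, put $\Sigma=\Sigma_{\{a,a'\}}\Sigma_{\{b,b'\}}$ and $\Delta=\Sigma\,(a\;b)\,\Sigma$. The algebra of operators of the form $\Sigma(\cdot)\Sigma$ on these four sites is three-dimensional. It is generated by $\Delta$, which has eigenvalues $1,0,-\frac12$. The required operator is thus $P(\Delta)$, where $P$ has degree at most two and coefficients of size at most $C$. Adding a large absolute multiple of $z(z-1)(z+\frac12)$ to $P(z)$ leaves $P(\Delta)$ unchanged and produces three real roots. So three uses of \eqref{signed}, interspersed with $\Sigma$, suffice.

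After $O(T)$ transpositions and one layer, the perturbation is $\eta\,d_0x^{B'}$, with $|\eta|\ge n^{-O(T)}$. For the input $u_s^B$ it is therefore $(s/T)\,\eta\,d_0u_{s-1}^{B'}$.

\emph{Step 3: tokens.}
A \df{cell} is an ordered pair of sites $(c,c')$. We think of a factor $x_c-x_{c'}$ as a \df{token} in that cell. We use the following tokens, each with its own family of cells.
\begin{itemize}
\item The control token has a cell for each line and each content of the control unit. Its initial cell is $(b_1,a_1)$. Cells of finished lines will be reused, so by (i) we need only $Q^C$ cells.
\item Each of the first $\min(T,Q)-1$ registers has a token, with a cell for each content.
\item For each $p\le k$ there are $\min(T,|V_p|)$ \emph{spare} tokens of class $p$. Each has an initial cell and a final cell.
\end{itemize}
The number of tokens other than the control token is at least $T$, and is $O(T)$. Choose a set $B^*\supseteq B'$ containing one site for each of them, and also choose two scratch cells. There is room in $W$ for $V$, $B^*$ and all the cells to be disjoint.

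Shuffle $B^*$. Then, for each $b\in B^*$, let $(c,c')$ be the initial cell of its token. Apply $2-(b\;c')$ by means of \eqref{signed}, followed by a fair swap of $b$ and $c$. This substitutes $x_b+x_c-x_{c'}$ for $x_b$, and multiplies the perturbation by $\frac1{12}$.

The sites of $B^*$ will not interact with $V$ again, so we may set their variables to zero. For the input $u_s^B$, the perturbation becomes
\begin{equation}\label{tokens}
\eta_s\,d_0\sum_{|I|=s-1}\ \prod_{i\in I}d_i,\qquad|\eta_s|\ge n^{-O(T)}.
\end{equation}
Here $I$ ranges over sets of non-control tokens, and $d_i$ denotes token $i$ in its initial cell.

\emph{Step 4: running the program.}
We have three operations on tokens. First, a lazy transposition within a cell multiplies a token there by any chosen number in $[-1,1]$. In particular, a fair swap \emph{clears} the cell: it deletes all terms with a token there. Second, we can \emph{mix} two cells by swapping corresponding sites, each with probability $\tau$. If exactly one of the two cells holds a token, it moves with amplitude $\tau$ and stays with amplitude $1-\tau$. Third, Lemma~\ref{four} with $\lambda=0$ is a \emph{test} on two cells. It deletes terms in which exactly one is occupied, and multiplies terms in which both are occupied by at least $\frac14$.

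We extend the given program as follows. It begins by choosing $s\in[2,T]$. It then runs the original program, and reads off the numbers $q_p$ of output particles in the sets $V_p$. Finally it gives \df{labels} in $\{1,\ldots,k\}$ to exactly $s$ tokens, in some fixed way, so that $q_p$ of them have label $p$. These tokens are the control token, the first $\min(s,Q)-1$ register tokens, and as many spare tokens as are needed.

For the control unit and the registers, the label is written in a reserved word. A spare token of class $p$ receives label $p$ by being moved to its final cell. We treat it as a register with two states, and arrange that just one rule refers to it. Thus a label is a property of the cell that a token finally occupies, and initial cells have no label. The extension adds $O(T)$ lines and $O(T)$ steps, and we pad it so that the number of added steps is the same for all runs. In total there are at most $TQ^{C_2}$ rules. Put $\tau=Q^{-C_2-1}$ and $C_1=4C_2+5$.

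Consider a rule that moves the control token from cell $\mathsf c$ to $\mathsf c'$, and another token from $\mathsf r$ to $\mathsf r'$. Let $\mathsf s,\mathsf s'$ be the scratch cells, which are empty. Do the following in order.
\begin{enumerate}
\item Mix $\mathsf c$ with $\mathsf s$, and $\mathsf r$ with $\mathsf s'$.
\item Test $\mathsf s,\mathsf s'$, and multiply a token in $\mathsf s$ by a number $\omega\in[-1,1]$.
\item Mix $\mathsf s$ with $\mathsf c'$, and $\mathsf s'$ with $\mathsf r'$. Clear $\mathsf s$ and $\mathsf s'$.
\item Multiply each control or register cell by $1$, $1-\tau$ or $(1-\tau)^2$, so that a token which has stayed in that cell has been multiplied by $(1-\tau)^2$ in all.
\end{enumerate}
Two cells being mixed never both hold tokens. The surviving terms are those in which nothing moves, and those in which both tokens move as the rule prescribes. Take out a factor $(1-\tau)^2$ for each control or register token present. Then the first kind of term has amplitude $1$. (A spare token left behind has amplitude $1-\tau$, but such terms will vanish anyway.) The second kind has amplitude $\omega$ times a known number that is at least $\tau^4/4\ge\theta$. Choose $\omega$ to make this amplitude equal to $\theta$ times the weight of the rule.

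Process all rules in order. After each line except the last, clear the control cells of that line. What remains is the sum over runs, with the correct amplitudes. The factor taken out depends only on the number of control and register tokens, and is at least $e^{-O(T)}$ by the choice of $\tau$.

\emph{Step 5: output.}
Let $V_p^+$ be the set of first sites of the cells with label $p$. Shuffle each set $V_p\cup V_p^+$, then shuffle $W\setminus V$. This completes $G$.

Now restrict to $V$. Any term with an unlabelled token vanishes. A run cannot label a token that is absent. So each run survives for exactly one term of \eqref{tokens}: the value of $s$ must have been chosen correctly, and the tokens present must be those that the run labels. By (ii), the run needs no other tokens. It contributes its amplitude, times $\eta_s$ and the factor taken out in Step 4, times
$$\prod_p\frac{(|V_p|)_{q_p}}{(|V_p|+|V_p^+|)_{q_p}}\;u_{q_p}^{V_p}.$$
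All these scalar factors, and the power of $\theta$ from the added steps, are functions of $s$ or of a single $q_p$. Each has absolute value at least $n^{-O(T)}$. The norm of the original program is smaller than their product in absolute value. So, as in Lemma~\ref{elem}, we can compensate for them exactly by weights in the added lines. The restricted perturbation is then $\pi_s$.
\end{proof}

\section{Spreading}

Define $T_0=1$ and $T_1<\cdots<T_{\ell_*}=T_*$ by requiring that $1<T_1\le R$ and $T_{\ell+1}=RT_\ell$ for $\ell\ge1$. Then $\ell_*\le\ell_0:=\lceil4/(\gamma\epsilon)\rceil$. It is important that $\ell_0$ does not depend on $k$.

\begin{construction}[Spreading]\label{spread}
We are given a level $\ell$, a set $\Omega$ of $N$ sites with $\kappa^2\mid N$, and a subset $B$ with $|B|\ge T_*$. Arrange $\Omega$ in an array with $k$ rows. Let $\Sigma_{\rm row}$ and $\Sigma_{\rm col}$ shuffle the rows and the columns, and put
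$$Z=\Sigma_{\rm row}\Sigma_{\rm col}\Sigma_{\rm row}.$$
If $\ell=0$, define $X=Z$.

Otherwise, let $V_p$ consist of $\min(N/k,\lceil2T_*/p\rceil)$ sites of row $p$. Enlarge $V_k$ by fewer than $\kappa^2$ sites so that the size of $V=\bigcup_pV_p$ is divisible by $\kappa^2$. Then $2T_*\le|V|\le3T_*\ln k$. We choose the arrangement so that $V$ avoids $B$. Choose $W\supseteq B\cup V$ of size $2|B|+7|V|$, and $B^\circ\subseteq\Omega\setminus W$ of size $|B|$. Put
$$U=\Omega\setminus V,\qquad B^+=(W\cup B^\circ)\setminus V.$$

The number of points in $W$ of a uniform $|B|$-subset of $\Omega$ is a sum of $|B|$ independent Bernoulli variables, by the theorem quoted before Lemma~\ref{blocks}. Match $B$ with $B^\circ$, and apply to each pair a lazy transposition that \emph{fails} to swap with the corresponding probability. Then shuffle $B$ and $B^\circ$. Call this network $J$. It satisfies
\begin{equation}\label{couple}
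Ju_s^B=\sum_qh_s(q)\,u_q^Bu_{s-q}^{B^\circ},\qquad h_s(q)=\binom{|W|}q\binom{N-|W|}{s-q}\Big/\binom Ns.
\end{equation}

Let $X'$ be the network of level $\ell-1$ for the pair $(U,B^+)$, and let $Y$ be the damping network on $U$ from Construction~\ref{damping}. Define
$$X=Z\,Y\,X'\,\Sigma_{B^+}\,G\,J,$$
where $G$ is a network on $W$ given by Proposition~\ref{source}, for a perturbation to be specified below. \dia
\end{construction}

We start the construction at level $\ell_*$, with $n-\kappa^2<N\le n$ and $|B|=T_*$. Since $|W\cup B^\circ|=3|B|+7|V|$, at every level we have
$$|W\cup B^\circ|\le m_*:=3^{\ell_0+3}T_*\ln k.$$
Take $k$ so large that $\ell_0m_*\le n/4$. Then all the required sets exist, and every ground set has at least $n/2$ sites. As atoms we take the partition generated by the sets $B,B^\circ,V,W$, the rows, and the $k$ parts used by $Y$, at all levels.

\begin{prop}\label{exact}
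The networks $G$ can be chosen so that the following hold at each level $\ell$.
\begin{enumerate}
\item[(a)] $Xu_s^B=u_s^\Omega$ for all $s\le T_\ell$.
\item[(b)] If $\ell<\ell_*$ and $T_{\ell+1}\le M\le T_*$, then $(Xu_s^B)_{s\le M}$ is computed with norm $n^{O(M)}$ by a program with $O(MD\kappa^2)$ lines.
\end{enumerate}
\end{prop}

\begin{proof}
The map $Z$ is elementary: take as variables the numbers of columns with each pair of non-empty occupation patterns before and after $\Sigma_{\rm col}$. Also, $Z$ makes a single particle uniform. This proves the case $\ell=0$. Now let $\ell\ge1$, and write $T=T_\ell$ and $t=T_{\ell-1}$, so that $T\le Rt$.

\emph{The error.}
Let $\Lambda$ be the elementary map that leaves particles in $V$ alone, and moves the others to a uniformly random subset of $B^+$. Define
$$\EE=(YX'-\Sigma_U)\Lambda.$$
This map commutes with $\partial$ and with permutations of $V$. By (a) at the previous level, $X'u_q^{B^+}-u_q^U$ has only components of type greater than $t$ on $U$. So on a configuration with $q$ particles outside $V$, the map $\EE$ replaces those particles with
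$$Y\sum_{a>t}\Pi_aX'u_q^{B^+}.$$
By (b) at the previous level and Lemma~\ref{damp}, on at most $T$ particles the map $\EE$ is computed with $O(TD\kappa^2)$ lines and norm
\begin{equation}\label{tiny}
2^{-tD}n^{O(T)}\le2^{-\frac34T(\log_2n)^2}.
\end{equation}

\emph{Folding.}
We next move the error into $V$. Consider a product of $j\le T$ differences on disjoint pairs. Permute the rows so that the numbers of its variables in successive rows are non-increasing, breaking ties by row number. Row $p$ then contains at most $\min(N/k,2j/p)\le|V_p|$ of the variables. Move these to uniformly random distinct sites of $V_p$.

For $h\in\HH_j$, expand $h=Hh$ using \eqref{harm}, apply this operation to each product of differences, and take the expectation. Call the result $\Phi h$. It lies in $\HH_j$ and involves only variables in $V$. Extend $\Phi$ to all types by $\Phi F^rh=F^r\Phi h$. This map has the following properties.
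\begin{itemize}
\item It commutes with $\partial$, and its output is symmetric in $U$ and in each $V_p$.
\item It takes vectors of type $j$ to vectors of type $j$ with respect to $S_V$.
\item $Z\Phi=Z$, since $Z\sigma=Z$ whenever $\sigma$ permutes whole rows or acts within rows.
\item It is a composition of elementary maps, by \eqref{proj} and the argument given earlier for $H$.
\end{itemize}

We claim that $(\Phi\EE)^R=0$ on at most $T$ particles. Suppose that $f\in\PP_s$ has only types at least $i$ with respect to $S_V$. Then $\EE f$ has the same property, and also has only types greater than $t$ with respect to $S_U$. So $\EE f$ is a combination of products $(F_V^rh)(F_U^{r'}h')$, where $Eh=Eh'=0$, the operators $F_V,F_U$ add particles in $V,U$ respectively, and $r+r'<s-i-t$. Each such product is annihilated by $E^{s-i-t}$. Thus $\EE f$ has only types greater than $i+t$ on $\Omega$, and $\Phi\EE f$ has only such types with respect to $S_V$. Since $R(t+1)>T$, the claim follows.

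\emph{The correction.}
For $s\le T$, define
$$\xi_s=\sum_{r=1}^R(-\Phi\EE)^ru_s^\Omega,\qquad\pi_s=\xi_s|_V\big/h_s(s).$$
Then $\partial\xi_s=\xi_{s-1}$ and $\xi_0=\xi_1=0$. By the claim,
\begin{equation}\label{fixed}
\xi_s=-\Phi\EE(u_s^\Omega+\xi_s).
\end{equation}

To compute $\xi_s$, write out $R$ copies of the program for $-\Phi\EE$, each followed by an optional jump to the end. By \eqref{tiny}, each copy after the first can be scaled to have norm exactly $1$, including the branching step. Since $h_s(s)\ge n^{-s}$, we obtain a program for $(\pi_s)$ with norm $2^{-T(\log_2n)^2/2}$ and
$$O(RTD\kappa^2)\le TQ^3$$
lines. Only one damping routine is active at any time, and the routines enclosing it store boundedly many integers of size $O(s)$. So (ii) holds. Let $G$ be the network that Proposition~\ref{source} provides for $(\pi_s)$.

\emph{Proof of \textup{(a)}.}
Put $f_s=\Sigma_{B^+}GJu_s^B$. By \eqref{couple}, for all $s\le T$,
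$$f_s|_V=h_s(s)\bigl(u_s^W|_V+\pi_s\bigr)=(u_s^\Omega+\xi_s)|_V.$$
Now $f_s$ involves only the sites of $V\cup B^+$ and is symmetric in $B^+$. So \eqref{marg} gives $f_s=\Lambda(u_s^\Omega+\xi_s)$. Since $u_s^\Omega+\xi_s$ is symmetric in $U$, it is fixed by $\Sigma_U\Lambda$. Therefore, using $Z\Phi=Z$ and \eqref{fixed},
$$Xu_s^B=Z\bigl(u_s^\Omega+\xi_s+\EE(u_s^\Omega+\xi_s)\bigr)=Z\bigl(u_s^\Omega+\xi_s+\Phi\EE(u_s^\Omega+\xi_s)\bigr)=u_s^\Omega.$$

\emph{Proof of \textup{(b)}.}
Put $\psi_q=Gu_q^B-u_q^W$, so that $\partial\psi_q=\psi_{q-1}$. For $j\le T$, formula \eqref{marg} expresses $\psi_j$ in terms of $\pi_0,\ldots,\pi_j$ by an elementary map. For general $q\le M$, the vector $\psi_q$ has no components of type greater than $T$ on $W$. So \eqref{proj} expresses it, through elementary maps, in terms of the $\psi_j$ with $j\le\min(q,T)$.

Together with \eqref{couple}, this shows that $(f_s)_{s\le M}$ is computed with norm $n^{O(M)}$ using one copy of the program for $(\pi_s)$. That copy has $O(RTD\kappa^2)=O(MD\kappa^2)$ lines, because $M\ge RT$. In each count vector, the particles outside $V$ are now uniform in $B^+$. So we can apply $X'$ by (b) at the previous level, then $Y$ by Lemma~\ref{damp}, and finally the elementary map $Z$.
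\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\gamma$ small enough for the preceding arguments, and so that the factor $Q^C$ in Proposition~\ref{source} is at most $n^{\epsilon/2}$. This fixes $\ell_0$. We will fix $k$ below. Let $n$ be large, and suppose that $L_m\le cm^{1+\epsilon}$ for all $m<n$, where $c\ge1$. It suffices to deduce the same bound for $n$, since $c$ can be chosen to cover the finitely many smaller cases.

Let $N$ be the largest multiple of $\kappa^2$ not exceeding $n$. The sweeping bound $L_m\le L_{m-1}+m-1$ of \cite{ah} gives $L_n\le L_N+\kappa^2n$. Let $X$ be the network of level $\ell_*$ on $N$ sites, with $|B|=T_*$. By Proposition~\ref{exact}(a), it sends $B$ to a uniformly random $T_*$-subset. So $X\Sigma_B\Sigma_{\Omega\setminus B}$ is a transposition shuffle. Writing $|X|$ for the length of $X$, and using $(N-T_*)^{1+\epsilon}\le n^\epsilon(n-T_*)$, we obtain
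\begin{equation}\label{rec}
L_n\le cn^{1+\epsilon}-cT_*n^\epsilon+\bigl(cT_*^{1+\epsilon}+\kappa^2n+|X|\bigr).
\end{equation}

Each level of $X$ contains at most the following:
\begin{itemize}
\item eight layers within a set of size at most $m_*$;
\item four layers of $k$ shuffles, each of size at most $n/k$;
\item $2D$ layers of $\kappa$ shuffles, each of size at most $n/\kappa$;
\item $O(n^{1+\epsilon/2})$ other lazy transpositions, including the column shuffles.
\end{itemize}
Hence
$$|X|\le(\ell_0+1)\,c\,\Bigl(8m_*^{1+\epsilon}+4n^{1+\epsilon}k^{-\epsilon}+2Dn^{1+\epsilon}\kappa^{-\epsilon}\Bigr)+O(n^{1+\epsilon/2}).$$
Recall that $\frac12nk^{-\epsilon/2}<T_*\le nk^{-\epsilon/2}$, and that $D\kappa^{-\epsilon}\to0$ as $n\to\infty$. So the bracket in \eqref{rec}, divided by $cT_*n^\epsilon$, is at most
$$C\ell_0\Bigl(9^{\ell_0}(\ln k)^2\,k^{-\epsilon^2/2}+k^{-\epsilon/2}\Bigr)+o(1).$$
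Fix $k$ so large that the first term is below $\frac12$. For all large $n$, with a threshold that does not depend on $c$, the bound \eqref{rec} then gives $L_n\le cn^{1+\epsilon}$.
\end{proof}

\end{document}
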